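\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\too}{\longrightarrow}

\begin{document}

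\title[Motives of Azumaya algebras: a short proof]{A short proof of the Tabuada--Van den Bergh theorem on motives of Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a sheaf of Azumaya algebras on a quasi-compact quasi-separated scheme $X$. Tabuada and Van den Bergh proved that $X$ and $A$ have the same noncommutative motive once the rank of $A$ is inverted. We give a short proof, which uses no higher $K$-theory, no Mayer--Vietoris induction, and no Morita theory of Azumaya algebras. If $A$ is free of ranks $d_1,\ldots,d_n$ on the members of an affine open cover, then both composites of extension and restriction of scalars are roots of the polynomial $(d_1-t)\cdots(d_n-t)$. This gives a formula for the inverse isomorphism, with denominator $d_1\cdots d_n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Azumaya algebras}
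Let $X$ be a scheme and $A$ an $\cO_X$-algebra whose underlying module is a vector bundle. One calls $A$ an {\em Azumaya algebra} when two-sided multiplication defines an isomorphism
\begin{equation}\label{eq:Azumaya}
A\otimes_{\cO_X}A \stackrel{\sim}{\too} \cHom_{\cO_X}(A,A)\,, \qquad a\otimes b\mapsto (x\mapsto axb)\,.
\end{equation}
This definition is all that we will need to know about such algebras.

\subsection*{Noncommutative motives}
Fix a commutative ring $k$. Algebraic $K$-theory, cyclic homology and topological Hochschild homology are examples of {\em additive invariants} of dg categories over $k$: they invert Morita equivalences and turn semi-orthogonal decompositions into direct sums. Tabuada \cite{Additive} constructed a functor
$$U:\dgcat(k)\too\Hmo_0(k)$$
such that every additive invariant is the composite of $U$ with an additive functor. Its values are called {\em noncommutative motives}. Tensoring the morphism groups with a commutative ring $R$ gives the variant $U(-)_R$; see \S\ref{sec:background}.

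\subsection*{Motivation}
Let $X$ be a quasi-compact quasi-separated $k$-scheme. Extension of scalars is a dg functor $\perf_\dg(X)\to\perf_\dg(A)$ between dg categories of perfect complexes. The main theorem of Tabuada and Van den Bergh \cite[Thm.~2.1]{TV} says that $U(-)_R$ inverts this functor whenever the rank of $A$ is invertible in $R$.

Their proof has two halves. The first \cite[\S7]{TV} shows that classes of rank zero in $K_0(X)$ are nilpotent. It derives a Mayer--Vietoris sequence from localization and excision in nonconnective $K$-theory, checks that the boundary map $K_1\to K_0$ respects products, and runs one induction for separated schemes and another for quasi-separated ones. The second \cite[\S8]{TV} takes place in an auxiliary category of Azumaya algebras and bimodules. It relies on the separability of $A$, on a monoidal equivalence $\perf(X)\simeq\perf(A^{\mathrm{op}}\otimes_{\cO_X}A)$, and on a computation of ranks. The statement, however, involves only Grothendieck groups. So one may ask: {\it can the inverse simply be written down, and checked at the level of $K_0$?}

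The purpose of this note is to do so.

\section{Statement of results}
Let $X$ be a quasi-compact quasi-separated $k$-scheme and $A$ an Azumaya algebra on $X$. Choose nonempty quasi-compact open subsets $V_1,\ldots,V_n$ covering $X$ such that $A_{|V_i}$ is a free $\cO_{V_i}$-module, say of rank $d_i$. Define an integer $d$ and polynomials $p,q\in\bbZ[t]$ by
\begin{equation}\label{eq:polynomial}
d:=d_1\cdots d_n\,,\qquad p(t):=(d_1-t)\cdots(d_n-t)=d-t\,q(t)\,.
\end{equation}
Extension and restriction of scalars along $\cO_X\to A$ induce morphisms
$$f:U(\perf_\dg(X))\too U(\perf_\dg(A))\,,\qquad g:U(\perf_\dg(A))\too U(\perf_\dg(X))\,.$$

\begin{theorem}\label{thm:main}
With the above notations, the following holds:
\begin{itemize}
\item[(i)] In $\Hmo_0(k)$, the morphism $h:=q(gf)\,g$ satisfies $hf=d\cdot\id$ and $fh=d\cdot\id$.
\item[(ii)] If every value of the rank of $A$ is invertible in a commutative ring $R$, then
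$$U(-\otimes_{\cO_X}A)_R:U(\perf_\dg(X))_R\too U(\perf_\dg(A))_R$$
is an isomorphism, with inverse $h/d$.
\end{itemize}
\end{theorem}

If $X$ has $m$ connected components, on which $A$ has ranks $r_1,\ldots,r_m$, the hypothesis in (ii) reads $1/(r_1\cdots r_m)\in R$. Hence (ii) is \cite[Thm.~2.1]{TV} in full generality, and (i) is an integral refinement of it.

The polynomial $p$ comes from the following identity in the Grothendieck ring $K_0(X)$ of perfect complexes.

\begin{theorem}\label{thm:identity}
Let $X$ be a quasi-compact quasi-separated scheme, covered by quasi-compact open subsets $V_1,\ldots,V_n$, and $E$ a vector bundle which is free of rank $d_i$ on $V_i$. Then $(d_1-[E])\cdots(d_n-[E])=0$ in $K_0(X)$.
\end{theorem}

The whole argument is as follows. The class $d_i-[E]$ is represented by a complex which is acyclic on $V_i$, and the tensor product of these $n$ complexes is acyclic everywhere. This proves Theorem~\ref{thm:identity}. Next, $gf$ is multiplication by $[A]$, and \eqref{eq:Azumaya} says that $fg$ is multiplication by $[A^\vee]$. Therefore $p(gf)=0$ and $p(fg)=0$, which is Theorem~\ref{thm:main}.

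Beyond the formalism of dg categories and derived tensor products, we quote a single result: a morphism between perfect complexes defined on a quasi-compact open subset is a fraction of morphisms defined on $X$ (Proposition~\ref{prop:TT}). This is just the fullness part of the Thomason--Trobaugh localization theorem for perfect complexes. The proof in \cite[\S7]{TV} starts by quoting the whole of that theorem.

\subsection*{Earlier work}
The plan of composing extension with restriction of scalars is that of \cite{TV} and, before it, of Hazrat and Hoobler \cite{HH}. The latter authors showed by Morita theory that $[A]$ kills the kernel and cokernel of $K_i(X)\to K_i(A)$. On a noetherian scheme of finite dimension with an ample sheaf, they then expanded a nilpotence relation just as in \eqref{eq:polynomial}; see \cite[Cor.~3 and Prop.~5]{HH}. Multiplying classes whose supports have empty intersection is the classical way to prove nilpotence in topological $K$-theory \cite[Thm.~II.5.9]{Karoubi}, and \S\ref{sec:identity} carries that idea over to perfect complexes. Our computation of $fg$ is a relative of Goldman's observation that the switch of $A\otimes A$ is inner; see \cite[Ch.~IV]{KO}. What is offered here is the combination of these ideas into a direct proof, which replaces both halves of the original one.

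The other routes to nilpotence on general schemes that we know of go through higher $K$-theory. Antieau's, reported in \cite[\S2]{TV}, extends Gabber's treatment of the affine case by means of noetherian approximation and the descent spectral sequence. The later generalization to orbifolds \cite[Thm.~A.1]{Orbifolds} reuses the induction of \cite{TV}.

\section{Applications}
\subsection*{Additive invariants}
Since it holds integrally, Theorem~\ref{thm:main}(i) bounds the torsion by which the invariants of $X$ and $A$ differ.

\begin{corollary}
Let $H$ be an additive invariant with values in an abelian category. The kernel and cokernel of $H(\perf_\dg(X))\to H(\perf_\dg(A))$ are killed by $d$.
\end{corollary}
\begin{proof}
Factor $H$ through $U$, and use $hf=d\cdot\id$ and $fh=d\cdot\id$.
\end{proof}

\subsection*{Schemes with an ample line bundle}
Suppose that $X$ is noetherian of dimension $e$, that it has an ample line bundle, and that $A$ has constant rank $r$. Any finite subset of $X$ lies in an affine open subset. The latter can be shrunk so that $A$ is free on it, since projective modules of constant finite rank over a semi-local ring are free. Choose $V_i$ in this way around the generic points of $X\setminus(V_1\cup\cdots\cup V_{i-1})$. The dimension of the complement drops at each step, so $e+1$ steps suffice and $d$ divides $r^{e+1}$. Thus the bound found for $K$-theory in \cite[Prop.~7]{HH} is valid for all additive invariants.

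\subsection*{Notations}
From now on $X$ is a quasi-compact quasi-separated $k$-scheme, $\otimes$ stands for $\otimes_{\cO_X}$, and $E^\vee$ is the dual of a vector bundle $E$. The letter $B$ denotes either $\cO_X$ or $A$, and $\Mod(B)$ is the category of sheaves of right $B$-modules.

\section{Background on motives and perfect complexes}\label{sec:background}
Everything in this section is standard.

\subsection*{Noncommutative motives}
For dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)$ be the full triangulated subcategory of the derived category of $\cA$-$\cB$-bimodules whose objects send each $x\in\cA$ to a compact $\cB$-module. The category $\Hmo_0(k)$ has the dg categories as objects and the groups $K_0\,\rep(\cA,\cB)$ as morphisms. Composition is the derived tensor product of bimodules, and is therefore bilinear. The functor $U$ sends a dg functor $\Phi$ to the class of the bimodule $(x,y)\mapsto\cB(y,\Phi(x))$. See \cite{Additive,Keller}.

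\subsection*{Perfect complexes}
A complex of $B$-modules is {\em perfect} if it is locally quasi-isomorphic to a bounded complex of direct summands of finite free $B$-modules. Let $\cP(B)$ be the dg category of these complexes, with the usual Hom-complexes, and $\pi:\cP(B)\to\perf_\dg(B)$ its dg quotient by the acyclic ones. The homotopy category of $\perf_\dg(B)$ is the derived category $\perf(B)$ of perfect complexes. We write $X$ in place of $\cO_X$, and give $K_0(X):=K_0(\perf(X))$ the product induced by $\otimes^\bbL$.

By the universal property of dg quotients \cite[Thm.~1.6.2]{Drinfeld}, restriction along $\pi$ identifies $\rep(\perf_\dg(B),\cB)$ with the full subcategory of $\rep(\cP(B),\cB)$ of bimodules that vanish on acyclic complexes. In particular, a dg functor $\Phi:\cP(B)\to\cP(B')$ which preserves acyclicity induces a morphism $U(\perf_\dg(B))\to U(\perf_\dg(B'))$. We denote it by $U(\Phi)$. It depends only on the isomorphism class of $\Phi$ and is compatible with composition.

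\subsection*{The action of $K_0(X)$}
\begin{lemma}\label{lem:action}
There is a ring homomorphism $\lambda_B:K_0(X)\to\End(U(\perf_\dg(B)))$ such that $\lambda_B([E])=U(-\otimes E)$ for every vector bundle $E$. Here $B$ acts on $M\otimes E$ through $M$.
\end{lemma}
\begin{proof}
We use K-flat resolutions \cite[\S5]{Spaltenstein} to view $\perf(X)$ as the homotopy category of K-flat perfect complexes $P$ modulo the acyclic ones. The dg functor $-\otimes P$ preserves acyclic complexes of $B$-modules by K-flatness, and perfect ones because $P$ is locally quasi-isomorphic to a bounded complex of finite free modules. The $\cP(B)$-$\perf_\dg(B)$-bimodule
$$(M,N)\mapsto\perf_\dg(B)(N,\pi(M\otimes P))$$
is dg functorial in $P$, and its value is acyclic as soon as $P$ or $M$ is. So it defines a triangulated functor $\perf(X)\to\rep(\perf_\dg(B),\perf_\dg(B))$. Let $\lambda_B$ be the induced map on $K_0$. It is unital, and it is multiplicative since $(M\otimes P')\otimes P\simeq M\otimes(P\otimes P')$.
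\end{proof}

\subsection*{Clearing denominators}
\begin{proposition}[{Thomason--Trobaugh \cite[Prop.~5.2.3(a)]{TT}}]\label{prop:TT}
Let $V\subset X$ be a quasi-compact open subset, $P,Q\in\perf(X)$, and $\varphi:P_{|V}\to Q_{|V}$ a morphism in $\perf(V)$. There is a diagram
$$P\stackrel{u}{\longleftarrow}P'\stackrel{v}{\too}Q$$
in $\perf(X)$ such that $u_{|V}$ is invertible and $v_{|V}=\varphi\circ u_{|V}$.
\end{proposition}

Equivalently, restriction to $V$ is a full functor on the Verdier quotient of $\perf(X)$ by the complexes acyclic on $V$. For instance, if $P$ and $Q$ are vector bundles and $V$ is the non-vanishing locus of a section $s$ of a line bundle $L$, one can take $P'=P\otimes L^{-N}$, $u=s^N$, and for $v$ an extension of $s^N\varphi$, with $N\gg0$.

\section{Proof of Theorem~\ref{thm:identity}}\label{sec:identity}
Apply Proposition~\ref{prop:TT} to a trivialization of $E$ on $V_i$. It gives morphisms
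$$\cO_X^{\oplus d_i}\stackrel{u_i}{\longleftarrow}P_i\stackrel{v_i}{\too}E$$
in $\perf(X)$, both invertible on $V_i$. The perfect complex $C_i:=\cone(u_i)\oplus\cone(v_i)[1]$ is therefore acyclic on $V_i$, and
$$[C_i]=(d_i-[P_i])-([E]-[P_i])=d_i-[E]\,.$$
The complex $C_1\otimes^\bbL\cdots\otimes^\bbL C_n$ is acyclic on every $V_i$, hence on $X$. Its class $\prod_i(d_i-[E])$ is thus zero. \qed

\begin{remark}
Although we do not need it, the same argument recovers the nilpotence theorem \cite[Thm.~2.3]{TV}. Every class in $K_0(X)$ is that of a perfect complex $Q$. Choose the $V_i$ so that $Q_{|V_i}$ is quasi-isomorphic to a bounded complex $L_i$ of finite free modules, of Euler characteristic $d_i$. Then $d_i-[Q]$ is again the class of a perfect complex acyclic on $V_i$, by induction on the number of nonzero terms of $L_i$: apply Proposition~\ref{prop:TT} to the inclusion of the top term of $L_i$, and replace $Q$ by $\cone(v)$. Hence $\prod_i(d_i-[Q])=0$. If $Q$ has rank zero, this says $[Q]^n=0$.
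\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
Let $F=-\otimes A:\Mod(X)\to\Mod(A)$ be extension of scalars and $G$ the forgetful functor. As $A$ is a vector bundle, both are exact and preserve perfect complexes. By definition, $f=U(F)$ and $g=U(G)$.

\begin{lemma}\label{lem:composites}
We have $gf=\lambda_X([A])$ and $fg=\lambda_A([A^\vee])$.
\end{lemma}
\begin{proof}
The first equality holds because $GF=-\otimes A$. For the second, let $M$ be a right $A$-module and consider the natural map
$$\theta_M:FG(M)=M\otimes A\too\cHom_{\cO_X}(A,M)=M\otimes A^\vee\,,\qquad m\otimes b\mapsto(x\mapsto mxb)\,.$$
It is right $A$-linear, where $A$ acts on the source through the factor $A$ and on the target through $M$. The map $\theta_A$ is the isomorphism \eqref{eq:Azumaya}. It is also left $A$-linear, and $\theta_M=M\otimes_A\theta_A$. So $\theta$ is an isomorphism of functors $FG\simeq-\otimes A^\vee$.
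\end{proof}

Both $A$ and $A^\vee$ are free of rank $d_i$ on $V_i$, so $p([A])=p([A^\vee])=0$ by Theorem~\ref{thm:identity}. Applying the ring homomorphisms $\lambda_X$ and $\lambda_A$ and using Lemma~\ref{lem:composites}, we get $p(gf)=0$ and $p(fg)=0$. Since $p(t)=d-t\,q(t)$, this means that
$$hf=q(gf)\,gf=d\cdot\id\qquad\text{and}\qquad fh=f\,q(gf)\,g=fg\,q(fg)=d\cdot\id\,.$$
This proves (i). Each $d_i$ is a value of the rank of $A$. Under the hypothesis of (ii), $d$ is therefore invertible in $R$, and $h/d$ is a two-sided inverse of $U(-\otimes A)_R$. \qed

\end{document}
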